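# The generalized Neyman–Pearson lemma as a nearest-point problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Rudloff and Karatzas on testing a composite hypothesis against a composite alternative. Up to the constant $\alpha$, their dual objective is a distance in an asymmetric $L^1$ norm. A hyperplane separating a ball of this norm from a convex set is, after adding $\alpha$, an optimal test. The proof uses no minimax theorem, no Fenchel or Lagrange duality theorem, and no compactness of the set of tests.

## 1. The theorem

Let $(\Omega,\mathcal F,R)$ be a probability space with expectation $E$, and fix $\alpha\in(0,1)$. Let $\mathcal P$ and $\mathcal Q$ be nonempty families of probability measures, absolutely continuous with respect to $R$. Their sets of densities
$$\mathfrak Z_{\mathcal P}=\{Z_P:P\in\mathcal P\},\qquad \mathfrak Z_{\mathcal Q}=\{Z_Q:Q\in\mathcal Q\}$$
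carry the weak topology of $L^1=L^1(R)$. As in [RK], the map $(\omega,Z)\mapsto Z(\omega)$ is assumed jointly measurable on $\Omega\times\mathfrak Z_{\mathcal P}$.

A *test* is a measurable function $\varphi:\Omega\to[0,1]$. Let $\Phi$ be the set of tests, and let $\Phi_\alpha$ consist of those with $E^P\varphi\le\alpha$ for all $P\in\mathcal P$. The testing problem is
$$V=\sup_{\varphi\in\Phi_\alpha}\pi(\varphi),\qquad \pi(\varphi)=\inf_{Q\in\mathcal Q}E^Q\varphi .$$

Let $\Lambda_+$ be the set of finite Borel measures on $\mathfrak Z_{\mathcal P}$. For $\lambda\in\Lambda_+$, write $|\lambda|$ for its total mass and put $Z_\lambda=\int Z_P\,d\lambda$. The dual problem is
$$V^*=\inf_{Q\in\mathcal Q,\ \lambda\in\Lambda_+}\mathcal D(Q,\lambda),\qquad \mathcal D(Q,\lambda)=E[(Z_Q-Z_\lambda)^+]+\alpha|\lambda| .$$

**Theorem** ([RK, Theorem 4.2]). *Suppose that $\mathfrak Z_{\mathcal P}$ is weakly compact, and that $\mathfrak Z_{\mathcal Q}$ is weakly compact and convex.*

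**(a)** *The supremum $V$ is attained, and $V=V^*$.*

**(b)** *The infimum $V^*$ is attained.*

**(c)** *A test $\tilde\varphi\in\Phi_\alpha$ and a pair $(\tilde Q,\tilde\lambda)\in\mathcal Q\times\Lambda_+$ are both optimal if and only if*

- (i) *$\tilde\varphi=1$ on $\{Z_{\tilde Q}>Z_{\tilde\lambda}\}$ and $\tilde\varphi=0$ on $\{Z_{\tilde Q}<Z_{\tilde\lambda}\}$, $R$-a.e.;*
- (ii) *$E^P\tilde\varphi=\alpha$ for $\tilde\lambda$-a.e. $Z_P$;*
- (iii) *$E^{\tilde Q}\tilde\varphi=\pi(\tilde\varphi)$.*

*In that case $(\tilde\varphi,\tilde Q)$ is a saddle point:*
$$E^{\tilde Q}\varphi\le E^{\tilde Q}\tilde\varphi\le E^Q\tilde\varphi\qquad\text{for all }\varphi\in\Phi_\alpha,\ Q\in\mathcal Q .$$

## 2. Previous work and what is new

**Known results and proofs.** Krafft and Witting [KW] introduced Lagrange duality into this problem. They showed that the 0–1 structure characterizes optimal tests whenever a dual solution exists. Lehmann [Le] and Baumann [B] gave conditions for the existence of least favorable distributions. Baumann used linear programming over finitely additive measures.

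Cvitanić and Karatzas [CK] obtained a dual solution in an enlargement of the null family, using Komlós's theorem and nonsmooth analysis. Rudloff and Karatzas [RK] proved the theorem above, in which $\tilde\lambda$ lives on the original null family. They prove weak-* compactness of $\Phi_\alpha$ and apply a minimax theorem to find $\tilde Q$. They then apply Fenchel duality to an operator $L^\infty\to C(\mathfrak Z_{\mathcal P})$ to find $\tilde\lambda$.

Later, Gushchin [G] characterized maximin tests under weaker assumptions through a modified dual problem. Sun and Ji [SJ] treated convex expectations, using Komlós's theorem and two applications of the minimax theorem. Tabri's recent elementary proof [T] concerns two simple hypotheses. My descriptions of [KW], [Le], [B] and [G] rely on published summaries and on the account in [RK].

**What is new.** The contribution is the proof. Identity (3) below absorbs the penalty $\alpha|\lambda|$ into an asymmetric norm. A single separation in $L^1$ then constructs the test, shows that it has level $\alpha$, and closes the duality gap. I have not found this argument in the literature.

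It has the following antecedents.

- Kraft [K], crediting Le Cam, used Hahn–Banach separation to relate the *sum* of the two error probabilities to total variation distance. See [LRR] for a modern account.
- Reinhardt [Re] described least favorable mixtures against a simple alternative as $L^1$-nearest points in a suitable dilation of the set of mixtures.
- Separating a ball from a convex set is the classical proof of minimum-distance duality [Lu, Chapter 5].
- The norm used here is the integrated check loss of Koenker and Bassett [KB].

The gap identity (2) and Steps 2 and 3 are standard arguments, given here in full.

## 3. Proof

Besides basic integration theory, we use two textbook facts.

**(S) Separation.** Let $B,C\subset L^1$ be disjoint nonempty convex sets, with $B$ open in norm. Then there are $\psi\in L^\infty$ and $c\in\mathbb R$ such that $E[\psi Y]<c\le E[\psi X]$ for all $Y\in B$ and $X\in C$. This is [Ru1, Theorem 3.4(a)] together with $(L^1)^*=L^\infty$.

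**(M) Compactness of measures.** Let $K$ be a compact Hausdorff space and $0\le m<\infty$. The Borel measures on $K$ of mass at most $m$ form a compact space in the weakest topology making $\lambda\mapsto\int f\,d\lambda$ continuous for every $f\in C(K)$. This is the Riesz representation theorem [Ru2, Theorem 2.14] together with the Banach–Alaoglu theorem [Ru1, Theorem 3.15]. We do not need this topology to be Hausdorff.

### Two identities

By Tonelli's theorem, for every test $\varphi$,
$$E[\varphi Z_\lambda]=\int E^P\varphi\,d\lambda .\tag{1}$$
Hence, with $X=Z_Q-Z_\lambda$,
$$\mathcal D(Q,\lambda)-E^Q\varphi=E\big[(1-\varphi)X^++\varphi X^-\big]+\int(\alpha-E^P\varphi)\,d\lambda .\tag{2}$$
For $\varphi\in\Phi_\alpha$ both integrands are nonnegative, so $E^Q\varphi\le\mathcal D(Q,\lambda)$. In particular $V\le V^*$.

For $Y\in L^1$ put
$$N(Y)=(1-\alpha)E[Y^+]+\alpha E[Y^-]=E[Y^+]-\alpha E[Y].$$
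The functional $N$ is nonnegative, convex, positively homogeneous and norm-continuous. By (1), $E[Z_Q-Z_\lambda]=1-|\lambda|$, and therefore
$$\boxed{\ \mathcal D(Q,\lambda)=\alpha+N(Z_Q-Z_\lambda).\ }\tag{3}$$

### Step 1. The separating hyperplane is an optimal test

Since $V\le V^*$, part (a) follows once we find $\tilde\varphi\in\Phi_\alpha$ with $\pi(\tilde\varphi)\ge V^*$.

By (3), the number $d=V^*-\alpha\ge0$ is the infimum of $N$ over the convex set
$$C=\{Z_Q-Z_\lambda:\ Q\in\mathcal Q,\ \lambda\in\Lambda_+\}.$$
If $d=0$, take $\tilde\varphi\equiv\alpha$. If $d>0$, apply (S) to $C$ and the open ball $B=\{N<d\}$. Since $0\in B$, we have $c>0$, so we may rescale $\psi$ to make $c=d$:
$$E[\psi Y]<d\le E[\psi X]\qquad(Y\in B,\ X\in C).\tag{4}$$
Put $\tilde\varphi=\alpha+\psi$.

*The left inequality makes $\tilde\varphi$ a test.* For any $Y\in L^1$ and $s>N(Y)$ we have $(d/s)Y\in B$, so $E[\psi Y]<s$. Thus $E[\psi Y]\le N(Y)$. Taking $Y=\pm1_A$ gives
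$$-\alpha R(A)\le E[\psi 1_A]\le(1-\alpha)R(A)\qquad(A\in\mathcal F).$$
So $0\le\tilde\varphi\le1$, after a change on an $R$-null set.

*The right inequality gives its level and power.* Taking for $\lambda$ a point mass of weight $t\ge0$ shows that $Z_Q-tZ_P\in C$. Hence
$$E^Q\psi-t\,E^P\psi\ge d\qquad(P\in\mathcal P,\ Q\in\mathcal Q,\ t\ge0).$$
Letting $t\to\infty$ gives $E^P\psi\le0$, that is, $E^P\tilde\varphi\le\alpha$. Taking $t=0$ gives $E^Q\tilde\varphi\ge\alpha+d=V^*$. This proves (a).

### Step 2. The distance is attained

If $|\lambda|>1/\alpha$, then $\mathcal D(Q,\lambda)>1=\mathcal D(Q,0)$. So it suffices to minimize $\mathcal D$ over
$$\mathfrak Z_{\mathcal Q}\times\{\lambda\in\Lambda_+:|\lambda|\le1/\alpha\},$$
which is compact by the hypotheses and (M).

The first term on the right of (2) is nonnegative for every test, and it vanishes for $\varphi=1_{\{X>0\}}$. Therefore
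$$\mathcal D(Q,\lambda)=\sup_{\varphi\in\Phi}\Big\{E^Q\varphi+\int(\alpha-E^P\varphi)\,d\lambda\Big\}.\tag{5}$$
For each $\varphi$, the map $Z\mapsto E[\varphi Z]$ is weakly continuous, so the expression in braces is continuous in $(Z_Q,\lambda)$. Thus $\mathcal D$ is lower semicontinuous and attains its minimum. This proves (b).

### Step 3. The case of equality

For any $\tilde\varphi\in\Phi_\alpha$ and any pair $(\tilde Q,\tilde\lambda)$,
$$\pi(\tilde\varphi)\le E^{\tilde Q}\tilde\varphi\le\mathcal D(\tilde Q,\tilde\lambda).$$
Since $V=V^*$, the test and the pair are both optimal exactly when both inequalities are equalities. Equality in the first is (iii). Equality in the second means that both nonnegative integrands in (2) vanish almost everywhere, which is (i) and (ii).

In that case, for all $\varphi\in\Phi_\alpha$ and $Q\in\mathcal Q$,
$$E^{\tilde Q}\varphi\le\mathcal D(\tilde Q,\tilde\lambda)=E^{\tilde Q}\tilde\varphi=\pi(\tilde\varphi)\le E^Q\tilde\varphi .$$
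This proves (c). ∎

## 4. Comparison with other proofs

| Task | Proof in [RK] | This proof |
|---|---|---|
| An optimal test exists | Weak-* compactness of $\Phi_\alpha$ and semicontinuity | The separation (4) |
| Composite alternative | von Neumann–Sion minimax theorem | The same separation |
| No duality gap | Fenchel's theorem, an adjoint into finitely additive measures, two conjugates, a constraint qualification | The same separation |
| A dual solution exists | Minimax theorem, Fenchel's theorem, Riesz representation | (M) and semicontinuity |
| Form of the test | Identity (2) | Identity (2) |

The two lemmas of [RK] now follow from the theorem. Their Lemma 4.3 is the existence of the saddle point, and their Lemma 4.4 is the case $\mathcal Q=\{Q\}$.

The shortest other route I know applies a minimax theorem once to the expression in braces in (5), much as [LRR] does for the sum of the errors. That route still needs Steps 2 and 3. In place of Step 1 it needs both an infinite-dimensional minimax theorem and the weak-* compactness of $\Phi$. Step 1 needs only the basic separation theorem, and it puts no topology on tests.

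Some tool for constructing measures, such as (M), is unavoidable. To see this, let $Z_Q$ be any point of the closed convex hull of $\mathfrak Z_{\mathcal P}$ and take $\mathcal Q=\{Q\}$. Then $d=0$, so (b) and (3) give $Z_Q=Z_{\tilde\lambda}$ with $|\tilde\lambda|=1$. Thus the theorem itself yields a representing probability measure for every point of that hull.

## 5. Remarks

These remarks are not needed for the theorem.

**1. A formula for the power.** Step 1 uses no compactness. For any dominated families with $\mathcal Q$ convex, an optimal test exists and
$$V=\alpha+\inf_{Q,\lambda}N(Z_Q-Z_\lambda).$$
So the maximin power exceeds the level by the $N$-distance from the alternative to the cone of null mixtures.

**2. Joint measurability can be dropped.** Define $Z_\lambda$ instead as the $R$-density of the finite measure $A\mapsto\int P(A)\,d\lambda$. The integrand is weakly continuous in $Z_P$, hence Borel. Then (1) holds for indicators, and so for all tests. Moreover, $Z_\lambda$ is linear in $\lambda$, and a point mass of weight $t$ at $Z_P$ gives $tZ_P$. The proof uses no other property of $Z_\lambda$.

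**3. Unnormalized densities and variable levels.** The method also gives the extension in [RK, Remark 5.2]. Let $\mathcal G,\mathcal H\subset L^1$ be nonempty and weakly compact, with $\mathcal H$ convex and $(\omega,G)\mapsto G(\omega)$ jointly measurable. Let $a:\mathcal G\to(0,\infty)$ be weakly continuous. The problem is to maximize $\inf_{H\in\mathcal H}E[\varphi H]$ over tests with $E[\varphi G]\le a(G)$ for all $G\in\mathcal G$. With $G_\lambda=\int G\,d\lambda$, the dual objective is $E[(H-G_\lambda)^+]+\int a\,d\lambda$. Call its infimum $V^*$.

Identity (2) and Steps 2 and 3 carry over, with $a(G)$ in place of $\alpha$. The mass bound becomes $\|H_0\|_1/\min a$, for any fixed $H_0\in\mathcal H$.

For Step 1, work in $L^1\times\mathbb R$. Separate the open convex set $\{(Y,s):E[Y^+]+s<V^*\}$ from the convex set of points $(H-G_\lambda,\int a\,d\lambda)$. This gives $\varphi\in L^\infty$ and $b,c\in\mathbb R$ such that, on the respective sets,
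$$E[\varphi Y]+bs<c\le E[\varphi(H-G_\lambda)]+b\int a\,d\lambda .$$
Taking $Y=H$, $\lambda=0$ and $s$ very negative shows that $b>0$. Rescale so that $b=1$.

The left inequality then gives $E[\varphi Y]-E[Y^+]\le c-V^*$ for all $Y\in L^1$. Hence $c\ge V^*$ and, by homogeneity, $E[\varphi Y]\le E[Y^+]$. So $0\le\varphi\le1$ almost everywhere. Point masses in the right inequality give
$$E[\varphi H]+t\big(a(G)-E[\varphi G]\big)\ge V^*\qquad(t\ge0).$$
As before, $t\to\infty$ gives feasibility and $t=0$ gives optimality.
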